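# Small eigenvalues of Toeplitz operators with measure symbols: a necessary and sufficient condition for the Mabuchi law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski proved that the exponentially small eigenvalues of a Toeplitz operator with bounded symbol are distributed like the speed of a Mabuchi geodesic. We characterize all finite measures for which this law holds, in terms of the masses of small balls. The law holds for every Hölder measure, in particular for $L^p$ symbols with $p>1$, and this range is sharp. Whenever it holds, it gives the exponential rate of every individual eigenvalue, with no regularity assumption. As applications we treat Toeplitz matrices with arbitrary non-negative $L^p$ symbols, prove that the Stahl–Totik criterion $\Lambda^*$ is necessary for regularity, and prove that Ullman's criterion is necessary for $L^p$ weights.

## 1. Introduction

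### 1.1 Setting

Let $X$ be a connected projective manifold of dimension $n\ge1$. Let $L$ be a line bundle with a smooth metric whose curvature form $\omega\in c_1(L)$ is positive. Put $H_k=H^0(X,L^k)$ and $N_k=\dim H_k$. We normalize $dd^c$ so that
$$[s]:=\tfrac1k\log|s|^2$$
is $\omega$-psh for $0\ne s\in H_k$.

Let $\mathcal P$ be the set of bounded $\omega$-psh functions. Write $\mathrm{MA}(u)=(\omega+dd^cu)^n/\int\omega^n$ and $dV=\mathrm{MA}(0)$. The Monge–Ampère capacity is
$$\mathrm{Cap}(G)=\sup\{\mathrm{MA}(\chi)(G):\chi\in\mathcal P,\ -1\le\chi\le0\}.$$
Balls $B(x,r)$ are open and refer to a fixed Riemannian metric.

Fix a continuous function $\phi$ on $X$. For a non-zero finite positive Borel measure $\nu$ and for $u\in\mathcal P$, define Hermitian forms on each $H_k$ by
$$Q_\nu(s)=\int|s|^2e^{-k\phi}\,d\nu,\qquad Q_u(s)=\int|s|^2e^{-ku}\,dV .$$
For $D\subset X$, let $P_D$ be the supremum of the $\omega$-psh functions that are $\le\phi$ on $D$. Let $P_\nu$ be the supremum of those that are $\le\phi$ $\nu$-almost everywhere.

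Write the eigenvalues of a form $Q\ge0$ relative to a form $Q'>0$ on $H_k$ as $e^{-k\theta_j}$, with $\theta_1\le\dots\le\theta_{N_k}\le+\infty$. We call the $\theta_j$ the *exponents* and $N_k^{-1}\sum\delta_{\theta_j}$ the *law* of $Q$ relative to $Q'$. When $\phi=0$, the eigenvalues of $Q_{f\,dV}$ relative to $Q_0$ are those of the Toeplitz operator $T_k(f)$.

For $v,u\in\mathcal P$, the *Mabuchi law* $\mathfrak m(v,u)$ is the limit of the laws of $Q_u$ relative to $Q_v$. Lemma 3.1 gives an intrinsic formula for it. If $v$ is a Kähler potential (smooth and strictly $\omega$-psh), then $\mathfrak m(v,u)$ is the push-forward of $\mathrm{MA}(v)$ by the initial speed of the Mabuchi geodesic from $v$ to $u$ [F, Theorem 6.2 and Proposition 2.5].

### 1.2 Previous results

The best results on this problem known to me are due to Finski [F], building on [BBW] and [DLR]. Take $\phi=0$.

* For **bounded** $f\ge0$, $f\ne0$, the law of $T_k(f)$ converges to $\mathfrak m(0,P_{f\,dV})$. This is the main theorem, [F, Theorem 1.3].
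* The rate of the smallest eigenvalue is found when, in addition, the envelope is **continuous** and $f>0$ almost everywhere on its essential support [F, Theorem 1.1].
* For other non-pluripolar measures, the law is obtained under regularity hypotheses on the envelopes, or under an "approximability" hypothesis on the $L^2$-norms themselves [F, §§7, 10]. Toeplitz matrices are treated for bounded symbols whose positivity set is, up to a null set, a finite union of arcs.

A special case of the problem is classical. Let $\nu$ be a measure on $\mathbb C$ whose support $S$ is compact, of positive logarithmic capacity. Let $t_k$ be the $L^2(\nu)$-norm of its monic orthogonal polynomial of degree $k$. One calls $\nu$ *regular* if $t_k^{1/k}\to\operatorname{cap}S$. Stahl and Totik [ST, §4.2] proved that the following condition is sufficient:
$$\lim_{r\to0}\operatorname{cap}\{z\in\mathbb C:\nu(B(z,r))\ge r^a\}=\operatorname{cap}S\quad\text{for some }a>0.\tag{$\Lambda^*$}$$
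Bloom and Levenberg [BL] proved a version in $\mathbb C^n$. The necessity of $\Lambda^*$ is recorded as open in [BLPW, §3] and [Pi]. Totik [To1] notes that no necessary and sufficient condition for regularity in terms of the size of the measure is known.

### 1.3 New results

For $a>2n$ and small $r>0$, the set
$$D_{r,a}=\{x\in X:\nu(B(x,r))>r^a\}$$
is open and non-empty (see (5.1)). Hence
$$u_{r,a}:=P_{D_{r,a}}$$
belongs to $\mathcal P$, and $u_{r,a}\ge\min\phi$.

**Theorem A (the criterion).** *Let $\nu$ be any non-zero finite measure and let $u\in\mathcal P$. The following are equivalent.*

* *(a) For every Kähler potential $v$, the law of $Q_\nu$ relative to $Q_v$ converges weakly to $\mathfrak m(v,u)$.*
* *(b) The law of $Q_\nu$ relative to $Q_u$ converges weakly to $\delta_0$.*
* *(c) For every $a>2n$, $u_{r,a}\to u$ in capacity as $r\to0$.*
* *(d) For all sufficiently large $a$, $u_{r,a}\to u$ in capacity as $r\to0$.*

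When these hold, we call $u$ the *limit potential* of $\nu$. The measure may be singular, or even atomic.

Call $\nu$ a *Hölder measure* if there are $C,\alpha>0$ such that
$$\int|\psi_1-\psi_2|\,d\nu\le C\Big(\int|\psi_1-\psi_2|\,dV\Big)^\alpha\quad\text{for all }\psi_i\in\mathcal P\text{ with }|\psi_i|\le1.\tag{1.1}$$
Monge–Ampère measures of Hölder continuous potentials satisfy (1.1) [DN]. Examples are $dV$, volume measures on compact smooth generic CR submanifolds [Vu], and, for $n=1$, all measures with $\nu(B(x,r))\le Cr^\beta$ for some $\beta>0$. By Hölder's inequality, the class is stable under multiplication by non-negative functions in $L^p(\nu)$, $p>1$.

**Theorem B.** *Every Hölder measure $\nu$ has limit potential $P_\nu$.*

A measure $\mu$ supported in a compact set $K$ is *Bernstein–Markov on $K$* if $\sup_K|s|^2e^{-k\phi}\le e^{o(k)}Q_\mu(s)$, uniformly in $s\in H_k$.

**Theorem C (every eigenvalue).** *Let $\phi=0$. Let $K$ be compact with $P_K$ continuous, and let $\mu$ be Bernstein–Markov on $K$. (For example, $K=X$, $\mu=dV$, $P_K=0$.) Let $\nu$ be supported in $K$ and have a limit potential $u$, possibly discontinuous. Put $c=\sup_X(u-P_K)$.*

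*Then $\mathfrak m(P_K,u)$ has support $[0,c]$, so its quantile function $q:[0,1]\to[0,c]$ is continuous and onto. The eigenvalues $\lambda_1\ge\dots\ge\lambda_{N_k}$ of $Q_\nu$ relative to $Q_\mu$ satisfy*
$$\max_{1\le j\le N_k}\Big|\tfrac1k\log\lambda_j+q(j/N_k)\Big|\longrightarrow0 .$$
*In particular $\frac1k\log\lambda_{\min}\to-c$.*

Thus the limit law and the smallest-eigenvalue asymptotics of [F] both hold for every non-zero $f\ge0$ in $L^p(X)$, $p>1$, with no further hypothesis. In particular,
$$\lim_{k\to\infty}\tfrac1k\log\lambda_{\min}(T_k(f))=-\sup_XP_{f\,dV}.$$
The integrability assumption cannot be weakened, for instance to $L(\log L)^N$.

**Theorem D (sharpness).** *Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing, with $\liminf_{t\to\infty}\log\Phi(t)/\log t\le1$. There is $f\ge0$ with $\int(f+\Phi(f))\,dV<\infty$ for which neither the law of $T_k(f)$ nor $\frac1k\log\lambda_{\min}(T_k(f))$ converges.*

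**Corollary E (Toeplitz matrices).** *Let $0\le f\in L^p(S^1)$, $p>1$, $f\neq0$. Let $g_f$ be the largest subharmonic function on $\mathbb C$ such that $g_f\le\log^+|z|+O(1)$ and $g_f\le0$ almost everywhere on $\{f>0\}$. Theorem C describes all eigenvalues of the matrices $(\hat f(i-j))_{0\le i,j\le k}$, and*
$$\lim_{k\to\infty}\tfrac1k\log\lambda_{\min}=-2\max_{|z|=1}g_f .$$

**Corollary F.**

1. *Let $K\subset X$ be compact with $P_K$ continuous. A measure $\nu$ supported in $K$ is Bernstein–Markov on $K$ if and only if $u_{r,a}\to P_K$ uniformly for some, equivalently every, $a>2n$.*
2. *A measure on $\mathbb C$ with compact support of positive capacity is regular if and only if it satisfies $\Lambda^*$. In that case every $a>2$ works.*
3. *For a compactly supported Hölder measure $\nu$ on $\mathbb C$,*
$$\lim_{k\to\infty} t_k^{1/k}=c_\nu:=\inf\{\operatorname{cap}G:\ G\subset S\text{ Borel},\ \nu(S\setminus G)=0\}.$$
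*So Ullman's sufficient condition for regularity, $c_\nu=\operatorname{cap}S$, is also necessary for such measures.*

For bounded weights on $[-1,1]$, part 3 gives the characterization of regularity conjectured by Erdős; see [To2] and §9.

The main new idea is in §4. An estimate valid on a subspace of small codimension in $H_{mk}$ can be applied to the $m$-th power of some element of any large subspace of $H_k$. This turns $L^2$ information about most sections into $L^{2m}$ information.

## 2. Standard facts

Suprema are over $X$ unless stated otherwise, and $\|\cdot\|$ is the sup norm. Terms $o(k)$ in inequalities between forms are uniform in $s$. For (F1) and (F2), see [GZ1, GZ2].

**(F1) Compactness.** The $\omega$-psh functions with $\sup\psi=0$ form a compact subset of $L^1$. They satisfy the Chern–Levine–Nirenberg bound $\int|\psi|\,\mathrm{MA}(\chi)\le C$ for $\chi\in\mathcal P$ with $-1\le\chi\le0$. For continuous $v$, the map $\psi\mapsto\sup(\psi-v)$ is $L^1$-continuous (Hartogs' lemma). An inequality between $\omega$-psh functions that holds almost everywhere holds everywhere.

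**(F2) Capacity.** Every $u\in\mathcal P$ is a decreasing limit of Kähler potentials. In $\mathcal P$, monotone almost everywhere convergence implies convergence in capacity, which implies $L^1$ convergence. If $\phi=0$ and $D$ is open and non-empty, then $\sup P_D\ge\mathrm{Cap}(D)^{-1/n}-1$.

**(F3) Energy.** The Monge–Ampère energy $E$, normalized by $E(0)=0$, is increasing and concave on $\mathcal P$, and $E(u+\tau)=E(u)+\tau$. It is affine on a segment $[u,v]$ only if $u-v$ is constant; this is the uniqueness argument of [Bł]. Darvas' distance [Da] is
$$d_1(u,v)=E(u)+E(v)-2E(u\wedge v),$$
where $u\wedge v$ is the largest $\omega$-psh function below $u$ and $v$.

Suppose $w_i\in\mathcal P$ are uniformly bounded and $w_i\to u$ in capacity. Then $d_1(w_i,u)\to0$ [Da]. Moreover, by [BDL, Proposition 2.6], some subsequence has *good minorants*: for each $\eta>0$ there is $\underline w\in\mathcal P$, with $\underline w\le u$ and $d_1(\underline w,u)<\eta$, that lies below all but finitely many terms of the subsequence.

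**(F4) Quantization** [DLR, Theorem 1.2]. For $u,v\in\mathcal P$, the exponents of $Q_u$ relative to $Q_v$ satisfy $N_k^{-1}\sum|\theta_j|\to d_1(u,v)$.

**(F5) Ohsawa–Takegoshi extension** (see [De]). There are $k_0$ and $C$ such that, for all $k\ge k_0$, $\psi\in\mathcal P$ and $x\in X$, some $\sigma\in H_k$ satisfies
$$|\sigma(x)|^2=e^{(k-k_0)\psi(x)},\qquad\int|\sigma|^2e^{-(k-k_0)\psi}\,dV\le C .$$

**Local estimates.** Let $s\in H_k$, $0<r\le1/k$ and $y\in B(x,r)$. The sub-mean value inequality and Cauchy's estimate in a local frame give
$$|s(x)|^2\le Cr^{-2n}\int_{B(x,r)}|s|^2\,dV,\tag{2.1}$$
$$\big||s(y)|-|s(x)|\big|\le C\,\frac{d(x,y)}r\sup_{B(x,r)}|s|.\tag{2.2}$$
Taking $r=1/k$ shows that $|s|$ is Lipschitz with constant $Ck\sup|s|$. It also shows that, for each continuous $v\in\mathcal P$,
$$Q_v(s)\le\sup|s|^2e^{-kv}\le e^{o(k)}Q_v(s).\tag{2.3}$$

## 3. The Mabuchi law and comparison of forms

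**Lemma 3.1.** *For $u,v\in\mathcal P$, the laws of $Q_u$ relative to $Q_v$ converge to the unique probability measure $\mathfrak m=\mathfrak m(v,u)$ with*
$$\int|t-\tau|\,d\mathfrak m(t)=d_1(v+\tau,u)\qquad(\tau\in\mathbb R).$$
*Its support is the whole interval $I=[\inf(u-v),\sup(u-v)]$.*

*Proof.* The exponents lie in $I$. By (F4) applied to $v+\tau$, every limit point of the laws satisfies the displayed identity. Differentiating twice in $\tau$ shows that the identity determines the measure.

Suppose $\mathfrak m((a,b))=0$ for some $a<b$ in the interior of $I$. Put $p_\tau=(v+\tau)\wedge u$. By (F3), $\tau\mapsto E(p_\tau)$ is affine on $[a,b]$. Since $\frac12(p_a+p_b)\le p_{(a+b)/2}$, we get
$$E\big(\tfrac12(p_a+p_b)\big)\le\tfrac12\big(E(p_a)+E(p_b)\big).$$
By concavity, $E$ is affine on $[p_a,p_b]$. So $p_b-p_a$ is a constant $\delta\ge0$.

If $\delta>0$, then $p_a\le u-\delta$. For small $t>0$, the function $(1-t)p_a+t(v+a)$ lies below both $u$ and $v+a$, hence below $p_a$. So $v+a\le p_a\le u$, contradicting $a>\inf(u-v)$.

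If $\delta=0$, then $p_b\le v+a$. The same argument applied to $(1-t)p_b+tu$ gives $u\le p_b\le v+b$, contradicting $b<\sup(u-v)$. ∎

For sequences of forms, write $Q\preceq Q'$ if, for each $\varepsilon>0$, the inequality $Q\le e^{\varepsilon k}Q'$ holds on a subspace of $H_k$ of codimension $o(N_k)$. This relation is transitive. Write $Q\approx Q'$ if it holds in both directions.

By the min–max principle, condition (b) of Theorem A means $Q_\nu\approx Q_u$. Also by min–max, it implies that the law of $Q_\nu$ relative to $Q_v$ tends to $\mathfrak m(v,u)$ for every $v\in\mathcal P$.

By (F4) and Markov's inequality, for $w,v\in\mathcal P$ and $\varepsilon>0$,
$$Q_w\le e^{\varepsilon k}Q_v\ \text{ on a subspace of codimension at most }\big(d_1(w,v)/\varepsilon+o(1)\big)N_k.\tag{3.1}$$

Say that a sequence of forms $Q$ has *property $L(u)$* if
$$\liminf\tfrac1k\log Q(\sigma_k)\ge\sup(\psi-u)$$
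whenever $0\ne\sigma_k\in H_k$ and $[\sigma_k]\to\psi$ in $L^1$ along an infinite set of integers $k$.

The forms $Q_u$ have this property. Indeed, if $\gamma<\sup(\psi-u)$, then $\{\psi-u>\gamma\}$ has positive volume by (F1), and $[\sigma_k]\to\psi$ in measure.

**Lemma 3.2.** *If $Q_\nu$ has property $L(u)$, then for every continuous function $v\ge u$,*
$$\sup|s|^2e^{-kv}\le e^{o(k)}Q_\nu(s)\qquad(s\in H_k).\tag{3.2}$$
*Moreover, $Q_u\preceq Q_\nu$.*

*Proof.* If (3.2) fails, there are $\varepsilon>0$ and, for infinitely many $k$, sections with $\sup([\sigma_k]-v)=0$ and $Q_\nu(\sigma_k)\le e^{-\varepsilon k}$. A subsequence of $[\sigma_k]$ converges to some $\psi$, and $\sup(\psi-u)\ge\sup(\psi-v)=0$. This contradicts $L(u)$.

Hence $Q_v\le e^{o(k)}Q_\nu$ for every Kähler potential $v\ge u$. Apply (3.1) with $w=u$, and let $v$ decrease to $u$. ∎

## 4. Powers of sections

**Lemma 4.1.** *Let $U\subset H_k$ and $W_m\subset H_{mk}$ be linear subspaces, with $m$ ranging over a finite set of positive integers. If $\dim U>\sum_m\operatorname{codim}W_m$, then some non-zero $s\in U$ has $s^m\in W_m$ for all these $m$.*

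*Proof.* The conditions are $\sum\operatorname{codim}W_m$ homogeneous polynomial equations on $\mathbb P(U)$. Their number is at most $\dim\mathbb P(U)$, so they have a common zero. ∎

The next lemma says that any sequence of sections acquires the expected norms, together with all its powers, after multiplication by sections of negligible degree.

**Lemma 4.2.** *Let $u\in\mathcal P$. For $k$ in an infinite set, let $0\ne\sigma_k\in H_k$ satisfy $[\sigma_k]\to\psi$ in $L^1$. Let $w_k\in\mathcal P$ be uniformly bounded with $w_k\to u$ in capacity. Put $\gamma=\sup(\psi-u)$.*

*Along a subsequence there are integers $1\le l_k=o(k)$ and sections $\tau_k\in H_{l_k}$ with $\sup|\tau_k|=1$ such that $s_k=\sigma_k\tau_k$ satisfies $[s_k]\to\psi$ in $L^1$ and, for each fixed $m\ge1$:*

1. *$Q_{w_k}(s_k^m)\le e^{mk\gamma+o(k)}$;*
2. *if $Q_\nu\approx Q_u$, then also $Q_\nu(s_k^m)=e^{mk\gamma+o(k)}$.*

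*Proof.* Pass to a subsequence along which the $w_k$ have good minorants.

Fix an integer $p\ge1$, and put $l=\lceil k/p\rceil$ and $k'=k+l$. The space $U=\sigma_kH_l\subset H_{k'}$ has dimension $N_l\ge c_pk^n$ for large $k$, with $c_p>0$.

Choose a good minorant $\underline w$ and a Kähler potential $v\ge u$, with $d_1(\underline w,v)$ sufficiently small in terms of $p$. Apply (3.1) with $\varepsilon=1/(2p^2)$. For large $k$ we obtain subspaces $W_m\subset H_{mk'}$, $1\le m\le p$, whose codimensions sum to less than $\dim U$, and on which
$$Q_{\underline w}\le e^{k/p}Q_v .$$
If $Q_\nu\approx Q_u$, we can also arrange, at an extra cost of $o(k^n)$ in codimension, that
$$e^{-k/p}Q_u\le Q_\nu\le e^{k/p}Q_u\quad\text{on each }W_m.\tag{4.1}$$

Lemma 4.1 gives $s=\sigma_k\tau$, with $\sup|\tau|=1$, such that $s^m\in W_m$ for $m\le p$. By Hartogs' lemma, $\sup([\sigma_k]-v)\to\sup(\psi-v)\le\gamma$. Since $v\ge-\|u\|$, this gives
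$$|s|^2e^{-k'v}\le e^{k\gamma+l\|u\|+o(k)}.$$
Therefore, for all $k$ beyond some $k_p$ and all $m\le p$,
$$\max\{Q_u(s^m),Q_{w_k}(s^m)\}\le Q_{\underline w}(s^m)\le e^{mk(\gamma+(\|u\|+2)/p)}.\tag{4.2}$$

Now let $p=p(k)\to\infty$ so slowly that $k\ge k_{p(k)}$. Then $l_k=o(k)$, and (4.2) gives assertion 1. By (F1),
$$[s_k]=\frac{k[\sigma_k]+l_k[\tau_k]}{k+l_k}\longrightarrow\psi\quad\text{in }L^1.$$
Since $[s_k^m]=[s_k]$ and $Q_u$ has property $L(u)$, (4.2) gives $Q_u(s_k^m)=e^{mk\gamma+o(k)}$. Assertion 2 now follows from (4.1). ∎

When using this lemma we write $k'=k+l_k$, and we take $w_k=u$ unless stated otherwise. Since $|\tau_k|\le1$, we have pointwise
$$|s_k|^2e^{-k'\phi}\le e^{o(k)}|\sigma_k|^2e^{-k\phi}.\tag{4.3}$$

**Corollary 4.3.** *If $Q_\nu\approx Q_u$, then $Q_\nu$ has property $L(u)$. In particular (3.2) holds.*

*Proof.* Pass to a subsequence realizing the lower limit in $L(u)$. By (4.3) and Lemma 4.2, $Q_\nu(\sigma_k)\ge e^{-o(k)}Q_\nu(s_k)=e^{k\gamma+o(k)}$ along a further subsequence. ∎

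## 5. Proof of Theorem A

Put $M=\|u\|+\|\phi\|+1$ and $F_{r,a}=\{x:\nu(B(x,r/2))>r^a\}$. Then
$$B(x,r/2)\subset D_{r,a}\ \text{ for }x\in F_{r,a},\qquad\nu(X\setminus F_{r,a})\le Cr^{a-2n}.\tag{5.1}$$
The inclusion is the triangle inequality. For the bound, cover $X$ by $Cr^{-2n}$ balls of radius $r/4$. Each of these balls that meets $X\setminus F_{r,a}$ has mass at most $r^a$.

### (a) ⇔ (b)

We saw in §3 that (b) implies (a). Assume (a), and let $v\ge u$ be a Kähler potential. The measure $\mathfrak m(v,u)$ gives mass at most $d_1(u,v)/\varepsilon$ to $\{|t|\ge\varepsilon\}$. So both $Q_\nu$ and $Q_u$ lie between $e^{-\varepsilon k}Q_v$ and $e^{\varepsilon k}Q_v$ on a subspace of codimension at most $(2d_1(u,v)/\varepsilon+o(1))N_k$. Letting $v$ decrease to $u$ gives (b).

### (d) ⇒ (b)

By (F1) and (F2), for large $a$ we have $u_{r,a}\to u$ in $L^1$ and $\sup u_{r,a}\to\sup u$. In particular, the $u_{r,a}$ are uniformly bounded as $r\to0$.

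**Step 1: $Q_\nu\preceq Q_u$.** Fix $\varepsilon>0$ and a large $a$ with $(a-2n)\varepsilon>M$. Put $r=e^{-\varepsilon k}$ and $w_k=u_{r,a}$.

For $x\in F_{r,a}$ we have $w_k\le\phi$ on $B(x,r/2)$. So (2.1) gives
$$|s(x)|^2e^{-k\phi(x)}\le r^{-2n}e^{o(k)}Q_{w_k}(s).$$
At any point of $X$, (2.1) with radius $1/k$ gives $|s|^2e^{-k\phi}\le e^{Mk}Q_{w_k}(s)$ for large $k$. Integrating against $\nu$ and using (5.1), we obtain for large $k$
$$Q_\nu\le\big(e^{2n\varepsilon k+o(k)}+Cr^{a-2n}e^{Mk}\big)Q_{w_k}\le e^{3n\varepsilon k}Q_{w_k}.$$

Every subsequence of $(w_k)$ has a further subsequence with good minorants, so (3.1) yields $Q_{w_k}\preceq Q_u$. As $\varepsilon$ is arbitrary, $Q_\nu\preceq Q_u$.

**Step 2: $Q_\nu$ has property $L(u)$.** Let $[\sigma_k]\to\psi$. Pass to a subsequence realizing the lower limit, and rescale the $\sigma_k$ so that $\sup(\psi-u)=0$. Fix a large $a$, then fix $\varepsilon>0$, and put $r=e^{-\varepsilon k}$. Apply Lemma 4.2 with $w_k=u_{r,2a}$.

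Let $c_k=\sup_{D_{r^2,a}}([s_k]-\phi)$. Then $[s_k]\le u_{r^2,a}+c_k$. Passing to $L^1$ limits gives $\liminf c_k\ge0$. So there are points $x_k$ with
$$\nu(B(x_k,r^2))>r^{2a},\qquad|s_k(x_k)|^2e^{-k'\phi(x_k)}\ge e^{-o(k)}.$$

For large $k$ we have $x_k\in F_{r,2a}$, so $w_k\le\phi$ on $B(x_k,r/2)$. Apply (2.1) to $s_k^m$ on balls of radius $r/4$:
$$\sup_{B(x_k,r/4)}\big(|s_k|^2e^{-k'\phi(x_k)}\big)^m\le r^{-2n}e^{o(k)}Q_{w_k}(s_k^m)\le e^{2n\varepsilon k+o(k)}.$$
This holds for every fixed $m$. Hence $|s_k|^2e^{-k'\phi(x_k)}\le e^{o(k)}$ on $B(x_k,r/4)$.

By (2.2), on $B(x_k,r^2)$ we then have
$$|s_k|e^{-k'\phi(x_k)/2}\ge e^{-o(k)}-Cre^{o(k)}\ge e^{-o(k)}.$$
So $Q_\nu(s_k)\ge r^{2a}e^{-o(k)}$. By (4.3), $\liminf\frac1k\log Q_\nu(\sigma_k)\ge-2a\varepsilon$. Since $a$ does not depend on $\varepsilon$, property $L(u)$ follows.

Steps 1 and 2, with Lemma 3.2, give $Q_\nu\approx Q_u$.

### (b) ⇒ (c)

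Fix $a>2n$. In each of the next two steps we attach an integer $k\to\infty$ to each term of a sequence $r\to0$. We thin the sequence so that these integers are distinct.

**Step 3: $\limsup_{r\to0}\sup(u_{r,a}-v)\le0$ for every Kähler potential $v\ge u$.**

Suppose instead that $\sup(u_{r,a}-v)\ge\eta>0$ along a sequence $r\to0$. Put $\psi_r=u_{r,a}-\sup(u_{r,a}-v)$. Then $\psi_r\le v$, with equality at some point $x_r$, and $\psi_r\le\phi-\eta$ on $D_{r,a}$.

Let $k=\lceil(4n/\eta)\log(1/r)\rceil$. Then $r^{-2n}\le e^{\eta k/2}$, and $r$ is exponentially small in $k$. Let $\sigma_k$ be given by (F5) for $\psi_r$ and $x_r$.

We have $Q_v(\sigma_k)\le C$ and $[\sigma_k](x_r)=v(x_r)+o(1)$. By (2.3), $\sup([\sigma_k]-v)\to0$. Along a subsequence, $[\sigma_k]\to\psi$, and
$$\gamma:=\sup(\psi-u)\ge\sup(\psi-v)=0.$$
By (2.1), (5.1) and (F5),
$$|\sigma_k|^2e^{-k\phi}\le r^{-2n}e^{-\eta k+o(k)}\le e^{-\eta k/2+o(k)}\quad\text{on }F_{r,a}.$$

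Take $s_k$ from Lemma 4.2. Use (4.3) on $F_{r,a}$, and the Cauchy–Schwarz inequality on its complement:
$$\begin{aligned}e^{k\gamma+o(k)}=Q_\nu(s_k)&\le e^{-\eta k/2+o(k)}+\nu(X\setminus F_{r,a})^{1/2}\,Q_\nu(s_k^2)^{1/2}\\&\le e^{-\eta k/2+o(k)}+r^{(a-2n)/2}\,e^{k\gamma+o(k)}.\end{aligned}$$
Both terms on the right are exponentially smaller than the left side. This is a contradiction.

**Step 4: $\mathrm{Cap}\{u_{r,a}<u-\eta\}\to0$ for every $\eta>0$.**

If not, there are $\delta>0$, a sequence $r\to0$, and probability measures $\mu_r=\mathrm{MA}(\chi_r)$ with $-1\le\chi_r\le0$, such that
$$\int(u-u_{r,a})^+\,d\mu_r\ge\delta.\tag{5.2}$$
Put $k=\lfloor M^{-1}\log(1/r)\rfloor$, so that $r=e^{-Mk+O(1)}$.

Let $\beta_k(x)=\max\{|\sigma(x)|^2:\sigma\in H_k,\ Q_u(\sigma)=1\}$. By (F5), $\beta_k\ge C^{-1}e^{ku}$. Choose $\sigma$ uniformly on the unit sphere of $Q_u$. For each $x$, the ratio $|\sigma(x)|^2/\beta_k(x)$ is distributed like the squared modulus of one coordinate of a random unit vector. Its negative logarithm is non-negative and has mean $\sum_{i<N_k}1/i=O(\log k)$.

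By Fubini's theorem, there are therefore $\sigma_k$ with
$$Q_u(\sigma_k)=1,\qquad\int(u-[\sigma_k])^+\,d\mu_r\to0 .$$
These conditions and (2.1) give $|\sup[\sigma_k]|\le\|u\|+o(1)$. Along a subsequence, $[\sigma_k]\to\psi$. We have $\gamma=\sup(\psi-u)\le0$, because $Q_u$ has property $L(u)$.

Take $s_k$ from Lemma 4.2. By the Chern–Levine–Nirenberg bound,
$$\int(u-[s_k])^+\,d\mu_r\le\int(u-[\sigma_k])^+\,d\mu_r+\frac{l_k}{k'}\int\big|u-[\tau_k]\big|\,d\mu_r\longrightarrow0.\tag{5.3}$$

Fix $\varepsilon>0$ and an integer $m$ with $m\varepsilon>aM$. By Lemma 4.2, $Q_\nu(s_k^m)\le e^{o(k)}$. Chebyshev's inequality gives, for large $k$,
$$\nu\{[s_k]>\phi+\varepsilon\}\le e^{-m\varepsilon k+o(k)}\le r^a.$$
Hence each $x\in D_{r,a}$ is within distance $r$ of a point $y$ with $[s_k](y)\le\phi(y)+\varepsilon$. The Lipschitz bound gives
$$|s_k(x)|\le|s_k(y)|+Ck'r\sup|s_k|\le e^{k'(\phi(y)+\varepsilon)/2}+e^{-Mk+k\|u\|/2+o(k)}.$$
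For large $k$, the last term is at most $e^{-k'\|\phi\|/2}$. So $[s_k]\le\phi+2\varepsilon$ on $D_{r,a}$, and therefore $[s_k]\le u_{r,a}+2\varepsilon$ on $X$. For $2\varepsilon<\delta$, this and (5.3) contradict (5.2).

**Conclusion.** Let $v\ge u$ be a Kähler potential. By Step 3, $\{u_{r,a}>u+2\eta\}\subset\{v>u+\eta\}$ for small $r$. By (F2), the capacity of the latter set tends to $0$ as $v$ decreases to $u$. Together with Step 4, this proves (c).

Since (c) trivially implies (d), Theorem A is proved. ∎

**Remark.** The operator form of Finski's theorem also extends. Let $\phi=0$, let $\nu$ have limit potential $u$, and let $T_k(\nu)$ represent $Q_\nu$ relative to $Q_0$. By (2.1) and (3.2), the exponents of $Q_\nu$ relative to $Q_u$ are uniformly bounded for large $k$. They therefore tend to $0$ in every $p$-mean, $p<\infty$. By [F, Proposition 6.1 and Theorem 6.2], $\frac1k\log T_k(\nu)+T_k(\dot u)\to0$ in the normalized Schatten $p$-norms, where $\dot u$ is the initial speed of the geodesic from $0$ to $u$.

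## 6. Proof of Theorem B

By scaling, (1.1) holds on any uniformly bounded subset of $\mathcal P$, with the same $\alpha$.

The measure $\nu$ does not charge pluripolar sets. To see this, apply (1.1) to $0$ and $\max(t\chi,-1)$, where $\chi\le0$ is $\omega$-psh, and let $t\to0$. By [GLZ] (see also [F, Proposition 3.1]), it follows that $u=P_\nu$ belongs to $\mathcal P$ and that $u\le\phi$ $\nu$-almost everywhere.

**Lower bound.** This half is also contained in [F, Theorem 7.1]. Let $[\sigma_k]\to\psi$ in $L^1$. Applying (1.1) to truncations shows that $[\sigma_k]\to\psi$ in $\nu$-measure. Hence
$$\liminf\tfrac1k\log Q_\nu(\sigma_k)\ge b:=\operatorname{ess\,sup}_\nu(\psi-\phi).$$
By definition of $P_\nu$, we have $\psi-b\le u$. So $Q_\nu$ has property $L(u)$, and Lemma 3.2 gives $Q_u\preceq Q_\nu$.

**Upper bound.** Let $M=\|u\|+\|\phi\|+1$. Fix $\varepsilon>0$ and an integer $m$ with $\alpha\varepsilon m>M$. Let $v$ be a Kähler potential with $u\le v\le\|u\|+1$. By (3.1), $Q_u\le e^{\varepsilon mk}Q_v$ on a subspace $W\subset H_{mk}$ with
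$$\operatorname{codim}W\le\big(d_1(u,v)/\varepsilon+o(1)\big)N_{mk}.$$

Suppose $0\neq s\in H_k$ and $s^m\in W$. Normalize $s$ so that $\sup([s]-v)=0$. Then $Q_u(s^m)\le e^{\varepsilon mk}$, so the set $\{[s]>u+2\varepsilon\}$ has volume at most $e^{-\varepsilon mk}$.

The function $\psi=\max([s]-2\varepsilon,u)$ is $\omega$-psh and lies between $u$ and $v$. It equals $u$ outside that set, so $\int(\psi-u)\,dV\le Ce^{-\varepsilon mk}$. By (1.1),
$$\nu\{[s]>u+3\varepsilon\}\le\varepsilon^{-1}\int(\psi-u)\,d\nu\le C\varepsilon^{-1}e^{-\alpha\varepsilon mk}.$$
Since $u\le\phi$ $\nu$-almost everywhere and $[s]-\phi\le M$ everywhere,
$$Q_\nu(s)\le\nu(X)e^{3\varepsilon k}+C\varepsilon^{-1}e^{(M-\alpha\varepsilon m)k}.$$
On the other hand, $Q_u(s)\ge Q_v(s)\ge e^{-o(k)}$ by (2.3). Thus, for large $k$,
$$s^m\in W\ \Longrightarrow\ Q_\nu(s)\le e^{4\varepsilon k}Q_u(s).$$

By Lemma 4.1, any subspace on which $Q_\nu-e^{4\varepsilon k}Q_u$ is positive definite has dimension at most $\operatorname{codim}W$. Now $N_{mk}/N_k\to m^n$, and $m$ does not depend on $v$. Letting $v$ decrease to $u$ gives $Q_\nu\preceq Q_u$. ∎

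## 7. Proof of Theorem C

For any $\phi$, the definition of $P_K$ gives
$$\sup_K|s|^2e^{-k\phi}=\sup_X|s|^2e^{-kP_K}.\tag{7.1}$$
By (2.3) and the Bernstein–Markov property, $Q_\mu$ and $Q_{P_K}$ agree up to factors $e^{\pm o(k)}$. So the law of $Q_\nu$ relative to $Q_\mu$ tends to $\mathfrak m=\mathfrak m(P_K,u)$. Let $\theta_j=-\frac1k\log\lambda_j$ be the exponents.

*The extreme exponents.* We have $Q_\nu(s)\le\nu(X)\sup_K|s|^2\le e^{o(k)}Q_\mu(s)$, so $\theta_1\ge-o(1)$. By Corollary 4.3, we may apply (3.2) to the continuous function $v=P_K+c\ge u$. This gives $Q_\nu\ge e^{-ck-o(k)}Q_\mu$, so $\theta_{N_k}\le c+o(1)$.

*The support.* By Lemma 3.1, the support of $\mathfrak m$ is $[\eta,c]$ with $\eta=\inf(u-P_K)$. The bound on $\theta_1$ shows $\eta\ge0$.

Suppose $\eta>0$. Then $u\ge\eta$, since $P_K\ge0$. But $u_{r,a}=0$ on $D_{r,a}$, so Theorem A(c) forces $\mathrm{Cap}(D_{r,a})\to0$. By (F2), $\sup u_{r,a}\to\infty$, whereas $\sup u_{r,a}\to\sup u$. Hence $\eta=0$.

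*Uniform convergence.* The function $q$ is continuous, with $q(0)=0$ and $q(1)=c$. Weak convergence gives $\theta_{\lceil tN_k\rceil}\to q(t)$ for each $0<t<1$. Since $\theta_j$ is monotone in $j$ and $-o(1)\le\theta_j\le c+o(1)$, the convergence is uniform in $j$. ∎

## 8. Proof of Theorem D

We concentrate mass near Fekete points, as in the Bloom–Levenberg construction of Bernstein–Markov measures [BLPW, Proposition 3.1], but only for a sparse sequence of degrees.

Take $\phi=0$. Choose a small ball $G_0$ and a smooth $b\in\mathcal P$ with $0\le b\le1$, $b=0$ on $G_0$, and $b\not\equiv0$. By (F1), there is $0<\varepsilon\le\frac12$ such that
$$\varepsilon\int|\chi|\,dV\le\tfrac14\int b\,dV$$
for all $\omega$-psh $\chi$ with $\sup\chi=0$. For $j\ge1$, put $R_j=2n(2^j/\varepsilon+1)$.

**The $j$-th block.** Choose a large $t$ with $\Phi(t)\le t^{1+1/(2jR_j)}$; arbitrarily large such $t$ exist. Put $k=k_j=\lfloor(\log t)/R_j\rfloor$ and define $\rho$ by $t\rho^{2n}=e^{-k/j}$. Then $\rho\le e^{-R_jk/(2n)}$.

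Let $x_1,\dots,x_{N_k}$ be Fekete points for $H_k$, that is, points maximizing the modulus of the evaluation determinant of a basis. Lagrange interpolation gives $\sup|s|\le N_k\max_i|s(x_i)|$ for $s\in H_k$. Set
$$G_j=\bigcup_iB(x_i,\rho),\qquad f_j=t\,\mathbf 1_{G_j}.$$
For large $t$, the following three statements hold.

1. We have $\int f_j\,dV+\Phi(t)\int_{G_j}dV\le CN_ke^{-(k-1)/(2j)}$. This tends to $0$ as $t\to\infty$.
2. By the Lipschitz bound, each $s\in H_k$ satisfies $|s|\ge\sup|s|/(2N_k)$ on one of the balls. Hence $\int|s|^2f_j\,dV\ge e^{-2k/j}\sup|s|^2$.
3. Since $N_{2k}>N_k$, some $\sigma\in H_{2k}$ with $\sup|\sigma|=1$ vanishes at all the $x_i$. Then $|\sigma|\le Ck\rho$ on $G_j$. So $\chi_j=[\sigma]$ satisfies $\sup\chi_j=0$ and $\chi_j\le-2^j/\varepsilon$ on $G_j$.

**Finite stages.** Put $f^{(j)}=\max(\mathbf 1_{G_0},f_1,\dots,f_j)$. This function is bounded, so $f^{(j)}dV$ has limit potential $u_j=P_{f^{(j)}dV}\ge0$. By Theorem C and Lemma 3.1, the mean of the exponents of $T_k(f^{(j)})$ tends to $d_1(0,u_j)=E(u_j)$. Choose $k_j'>k_j$ at which this mean exceeds $E(u_j)-1/j$.

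We choose the blocks inductively. We make $k_j$ increase, and we make the quantities in statement 1 summable. We also make the later blocks so small in $L^1$ that, for each $j$, the strict inequality at degree $k_j'$ persists for $f=\sup_jf^{(j)}$. This is possible by continuity of eigenvalues in a fixed degree.

Almost every point lies in only finitely many $G_j$, so $\int(f+\Phi(f))\,dV<\infty$.

**Non-convergence.** The function
$$g=\tfrac12b+\varepsilon\sum_{j\ge1}2^{-j}\chi_j$$
is $\omega$-psh, is $\le0$ on $\bigcup_{j\ge0}G_j$, and has positive integral. So $u_j\ge g^+:=\max(g,0)$, and $E(u_j)\ge E(g^+)>0$ for all $j$.

Because $\mathbf 1_{G_0}\le f\in L^1$, all exponents of $T_k(f)$ lie in $[-o(1),C]$. Along $k_j$ they all tend to $0$, by statement 2. Along $k_j'$ their mean is at least $E(g^+)-1/j$. So neither the law nor the largest exponent converges. ∎

## 9. Proofs of the corollaries

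**Corollary F(1).** By (7.1), (2.3) and Corollary 4.3, $\nu$ is Bernstein–Markov on $K$ if and only if it has limit potential $P_K$.

The set $D_{r,a}$ lies within distance $r$ of $K$, so $u_{r,a}\ge P_K-o(1)$ uniformly. By Hartogs' lemma, convergence of $u_{r,a}$ to $P_K$ in capacity is therefore the same as uniform convergence. Since $u_{r,a}$ decreases in $a$ for $r<1$, convergence for one $a$ implies convergence for all larger $a$. Now apply Theorem A. ∎

From now on, $X=\mathbb P^1$ and $L=\mathcal O(1)$. Put $\kappa=\log(1+|z|^2)$. Sections in $H_k$ are polynomials $p$ of degree at most $k$, with squared pointwise norm $|p|^2e^{-k\kappa}$. The $\omega$-psh functions are the functions $2g-\kappa$, with $g$ subharmonic and $g\le\log^+|z|+O(1)$. If $g_G$ is the Green function, with pole at infinity, of a bounded non-polar Borel set $G$, then
$$(2g_G-\kappa)(\infty)=-2\log\operatorname{cap}G.$$

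**Corollary E.** Take $\phi=0$, $K=S^1$, $\mu=d\theta/2\pi$ and $\nu=f\mu$. Then $\mu$ is Bernstein–Markov and $\nu$ is Hölder. The Toeplitz matrix represents $Q_\nu$ relative to $Q_\mu$. We have
$$P_K=2\log^+|z|-\kappa+\log2,\qquad P_\nu=2g_f-\kappa+\log2 .$$
Theorems B and C apply. By the maximum principle inside and outside the circle, $c=2\max_{|z|=1}g_f$. ∎

For the remaining two statements, choose the Riemannian metric to be Euclidean, and $\phi=-\kappa$, on a large disc containing $S$ in its interior. Then $Q_\nu(p)=\int|p(z)|^2\,d\nu$.

**Corollary F(2).** Sufficiency is the theorem of Stahl and Totik. Conversely, let $\nu$ be regular, and put $u=2g_S-\kappa$.

By [ST, Theorem 3.2.1], any non-zero polynomials $p_k$ of degree at most $k$ satisfy
$$\limsup_{k\to\infty}\big(|p_k(z)|/\|p_k\|_{L^2(\nu)}\big)^{1/k}\le e^{g_S(z)}\qquad(z\in\mathbb C).$$
Passing to almost everywhere convergent subsequences, we see that $Q_\nu$ has property $L(u)$. So $Q_u\preceq Q_\nu$.

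Let $w_\delta=P_{S^\delta}$, where $S^\delta$ is the open $\delta$-neighbourhood of $S$. By (2.1), $Q_\nu\le e^{o(k)}Q_{w_\delta}$. As $\delta\to0$, $w_\delta$ increases to $u$ almost everywhere. So (3.1) gives $Q_\nu\preceq Q_u$.

By Theorem A, $g_{D_{r,a}}\to g_S$ in $L^1_{\rm loc}$ for every $a>2$. These functions, minus $\log|z|$, are harmonic on a fixed neighbourhood of $\infty$. Hence $\operatorname{cap}D_{r,a}\to\operatorname{cap}S$. The set in $\Lambda^*$ lies between $D_{r,a}$ and $\overline{S^r}$, so its capacity has the same limit. ∎

**Corollary F(3).** By Theorem B, $\nu$ has limit potential $u=P_\nu$. For every Borel set $G\subset S$ of full measure we have $2g_G-\kappa\le u$, because $\nu$ does not charge polar sets. Equality holds for $G=S\cap\{u\le\phi\}$. So $u(\infty)=-2\log c_\nu$.

Let $\pi_k$ be the monic orthogonal polynomial of degree $k$. Apply (3.2) to $\pi_k$ at the point $\infty$, and let $v$ decrease to $u$. This gives $\liminf t_k^{1/k}\ge c_\nu$.

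Let $S\subset\{|z|\le R\}$. The zeros of $\pi_j$ lie in this disc by Fejér's theorem. By minimality of $\pi_k$, we have $t_k\le R^{k-j}t_j$ for $j\le k$. Hence $|\pi_j(z)|/t_j\le(|z|+R)^k/t_k$. Expanding in the orthonormal basis, we get for $\deg p\le k$
$$|p(z)|^2\le(k+1)\,t_k^{-2}\,(|z|+R)^{2k}\,Q_\nu(p).$$

Suppose $b>0$ and $t_k\ge b^k$ for infinitely many $k$. Put $v=2\log\big((|z|+R)/b\big)-\kappa\in\mathcal P$. For these $k$ we have $Q_v\le(k+1)Q_\nu$. So $\mathfrak m(v,u)$ is supported in $(-\infty,0]$, and Lemma 3.1 gives $u\le v$. Evaluating at $\infty$ gives $b\le c_\nu$. ∎

**Erdős' formulation.** Let $\nu=w\,dx$ have support $[-1,1]$. Erdős' condition is that $\operatorname{cap}E_\varepsilon\to\frac12$ as $\varepsilon\to0$, whenever $E_\varepsilon$ is obtained from $\{w>0\}$ by deleting a set of measure less than $\varepsilon$.

This condition clearly implies $c_\nu=\frac12$. Conversely, suppose $\operatorname{cap}E_{\varepsilon_j}\le b<\frac12$ with $\sum\varepsilon_j<\infty$. Then $\liminf_jE_{\varepsilon_j}$ has full $\nu$-measure and capacity at most $b$, so $c_\nu<\frac12$. By Corollary F(3), Erdős' condition is therefore equivalent to regularity for every $w\in L^p$, $p>1$.

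## References

[BBW] R. Berman, S. Boucksom, D. Witt Nyström, *Fekete points and convergence towards equilibrium measures on complex manifolds*, Acta Math. 207 (2011).

[BDL] R. Berman, T. Darvas, C. H. Lu, *Convexity of the extended K-energy and the large time behavior of the weak Calabi flow*, Geom. Topol. 21 (2017).

[Bł] Z. Błocki, *Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003).

[BL] T. Bloom, N. Levenberg, *Capacity convergence results and applications to a Bernstein–Markov inequality*, Trans. Amer. Math. Soc. 351 (1999).

[BLPW] T. Bloom, N. Levenberg, F. Piazzon, F. Wielonsky, *Bernstein–Markov: a survey*, arXiv:1512.00739.

[Da] T. Darvas, *The Mabuchi geometry of finite energy classes*, Adv. Math. 285 (2015).

[DLR] T. Darvas, C. H. Lu, Y. Rubinstein, *Quantization in geometric pluripotential theory*, Comm. Pure Appl. Math. 73 (2020).

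[De] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[DN] T.-C. Dinh, V.-A. Nguyên, *Characterization of Monge–Ampère measures with Hölder continuous potentials*, J. Funct. Anal. 266 (2014).

[F] S. Finski, *Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry*, arXiv:2502.01554.

[GLZ] V. Guedj, C. H. Lu, A. Zeriahi, *Plurisubharmonic envelopes and supersolutions*, J. Differential Geom. 113 (2019).

[GZ1] V. Guedj, A. Zeriahi, *Intrinsic capacities on compact Kähler manifolds*, J. Geom. Anal. 15 (2005).

[GZ2] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS, 2017.

[Pi] F. Piazzon, *Some results on the rational Bernstein Markov property in the complex plane*, arXiv:1502.03256.

[ST] H. Stahl, V. Totik, *General Orthogonal Polynomials*, Cambridge University Press, 1992.

[To1] V. Totik, *Orthogonal polynomials*, arXiv:math/0512424.

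[To2] V. Totik, *Erdős on polynomials*, in *Erdős Centennial*, Bolyai Soc. Math. Stud. 25, 2013.

[Vu] D.-V. Vu, *Complex Monge–Ampère equation for measures supported on real submanifolds*, Math. Ann. 372 (2018).
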